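\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\cC{\mathcal{C}}
\newcommand\low{\mathrm{low}}
\newcommand\high{\mathrm{high}}
\DeclareMathOperator\codim{codim}

\begin{document}

\title{Counting the faces of the group cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and O'Neill associated a polyhedral cone to each finite abelian group and injected its faces into a family of posets. For cyclic groups, these faces stratify the numerical semigroups of a given multiplicity. We show that a face is already determined by a degree sequence of its poset, and we estimate the size of the image of the injection. For a group of order $m$, the number of faces lies between $(3+2\sqrt2)^{m-o(m)}$ and $(6+\sqrt6)^{m}$. If the group is cyclic or has odd order, the number of rays lies between $4^{m-o(m)}$ and $m(3+2\sqrt2)^m$. Using the group ring form of the cap set method, we prove that both lower bounds give the exact exponential growth rate when the rank of the group tends to infinity.
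\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is a cofinite submonoid $S$ of $(\ZZ_{\ge 0},+)$, and its \emph{multiplicity} is its least positive element $m$. Write $a_i$ for the least element of $S$ congruent to $i$ modulo $m$. The \emph{Kunz poset} of $S$ is the order on $\ZZ_m$ in which $i \preceq j$ when $a_j - a_i \in S$. The inequalities $a_i + a_j \ge a_{i+j}$ make sense in any finite abelian group $G$, where they define the \emph{group cone}
\[
\cC(G) = \big\{x \in \RR_{\ge 0}^{G \setminus \{0\}} : x_a + x_b \ge x_{a+b} \text{ whenever } a,\, b,\, a+b \ne 0\big\}.
\]
Throughout, $m = |G| \ge 3$.

\subsection{Indexing faces by posets}
A partial order on a finite abelian group is \emph{Kunz-balanced} if $a \preceq b$ implies $b - a \preceq b$. Our starting point is the main theorem of Kaplan and O'Neill, which extends a result from~\cite{wilf}.

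\begin{thm}[{\cite[Theorem~3.4]{KO}}]\label{t:KO}
For each face $F$ of $\cC(G)$, the indices of the coordinates vanishing on $F$ form, together with $0$, a subgroup $H$. The equations $x_a + x_b = x_{a+b}$ valid on $F$ define a Kunz-balanced poset on $G/H$ by way of $a + H \preceq a+b+H$. The map $F \mapsto (H,\preceq)$ is injective.
\end{thm}

We call $H$ and $\preceq$ the \emph{Kunz subgroup} and \emph{Kunz poset} of $F$. Individual faces of $\cC(\ZZ_m)$ are now well understood. Their dimensions are computed in~\cite{III}, and those containing numerical semigroups are characterized in~\cite{apery}. Brower, McDonough, and O'Neill~\cite{IV} decide whether a given candidate comes from a face by means of a system of linear equations and inequalities.

\subsection{Counting faces and rays}
Much less is known about how many faces there are. The face lattice of $\cC(\ZZ_m)$ was computed for $m \le 18$ in~\cite{wilf}. Theorem~\ref{t:KO} bounds the number of faces by $2^{O(m^2)}$, and choosing independent facet equations improves this to $2^{O(m \log m)}$. We know of no earlier bound of the form $C^m$. In the other direction, an exponential lower bound on the number of rays of $\cC(\ZZ_m)$ is obtained in~\cite{IV} from a face that is a cone over a cube. Such a face has fewer than $2^m$ rays.

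\subsection{The size of the image}
Let $R(G)$ be the number of rays of $\cC(G)$, and set
\[
f_G(t) = \sum_{F} t^{\codim F}
\qquad \text{and} \qquad
\varphi(t) = \big(\sqrt t + \sqrt{1+t}\,\big)^2,
\]
where $F$ runs over the faces. Thus $f_G(1)$ is the size of the image in Theorem~\ref{t:KO}, and $\varphi(1) = 3 + 2\sqrt2$. The \emph{rank} of $G$ is the least size of a generating set, and $2G = \{2g : g \in G\}$.

\begin{thm}\label{t:main}
In parts \emph{(c)} and \emph{(d)}, let $G$ run through any sequence of finite abelian groups with $m \to \infty$.
\begin{enumerate}[(a)]
\item
Each face of $\cC(G)$ is determined by its score vector (Definition~\ref{d:score}). For a face with trivial Kunz subgroup, this is the vector with entries
\[
2\,|\{c : a \prec c\}| - |\{b : 0 \prec b \prec a\}|, \qquad a \in G \setminus \{0\}.
\]

\item
We have $f_G(1) \le (6+\sqrt6)^{m-1}$ and $R(G) \le m(3+2\sqrt2)^m$.

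\item
For every $t > 0$, we have $\liminf f_G(t)^{1/m} \ge \varphi(t)$. If $|2G| \to \infty$, then also $\liminf R(G)^{1/m} \ge 4$.

\item
We have $\lim f_G(t)^{1/m} = \varphi(t)$ for every $t > 0$ if and only if the rank of $G$ tends to infinity. In this case, $\cC(G)$ has
\[
(3 + 2\sqrt2)^{m + o(m)}
\]
faces, almost all of codimension $m/\sqrt2 + o(m)$. If moreover $|2G| \to \infty$, then it has $4^{m+o(m)}$ rays.
\end{enumerate}
\end{thm}

The condition $|2G| \to \infty$ holds for cyclic groups and for groups of odd order. We single out two cases.

\begin{itemize}
\item
For cyclic groups, the faces constructed for the first claim in~(c) contain numerical semigroups. For large $m$, the numerical semigroups of multiplicity $m$ therefore have between $5.82^m$ and $8.45^m$ distinct Kunz posets (Corollary~\ref{c:semigroups}). The cone $\cC(\ZZ_m)$ has between $3.99^m$ and $5.83^m$ rays. We do not determine the exact growth rates in this case.

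\item
For $G = \ZZ_q^r$ with $q \ge 3$ and $r \to \infty$, the growth rates for faces and rays are exactly $3 + 2\sqrt2$ and $4$.
\end{itemize}

Section~\ref{sec:background} fixes terminology, and Section~\ref{sec:score} proves parts~(a) and~(b). In Section~\ref{sec:process} we build faces by a random elimination process, which we adapt in Section~\ref{sec:rays} to build rays. Together these give part~(c). Part~(d) is proved in Section~\ref{sec:rank}.

\section{Background}
\label{sec:background}

A \emph{triple} is an ordered triple $(a,b,c)$ of nonzero elements of $G$ with $a + b = c$. Its \emph{normal} is $e_a + e_b - e_c \in \ZZ^{G \setminus \{0\}}$. Note that $a = b$ is allowed, but $c$ differs from $a$ and $b$. A triple, or its normal, is \emph{tight} at $x$ if $x_a + x_b = x_c$, and is tight on a face if it is tight at every point of that face.

Since $m \ge 3$, the cone $\cC(G)$ has dimension $m-1$ and the inequalities $x_a \ge 0$ are redundant \cite[Lemma~3.2]{KO}. Hence each face $F$ is cut out of $\cC(G)$ by its tight normals, and these span a space of dimension $\codim F = m - 1 - \dim F$. Each $x \in \cC(G)$ lies in the relative interior of a unique face, whose tight triples are those tight at $x$. A \emph{ray} is a face of dimension $1$. See~\cite{ziegler} for background on polyhedra.

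For $0 < \varepsilon \le 1$, the number of subsets of $G$ with at most $\varepsilon m$ elements is at most
\begin{equation}\label{eq:subsets}
\varepsilon^{-\varepsilon m}(1+\varepsilon)^m \le (e/\varepsilon)^{\varepsilon m},
\end{equation}
and $(e/\varepsilon)^\varepsilon \to 1$ as $\varepsilon \to 0$. We also use Hoeffding's inequality~\cite{hoeffding}: a sum of $r$ independent random variables in $[0,1]$ exceeds its mean by $\delta r$ or more with probability at most $e^{-2\delta^2 r}$, and the same bound holds for the lower tail.

\section{The score vector}
\label{sec:score}

We begin by replacing the Kunz poset with a single integer vector. The closest precedent is due to Graham, Yao, and Yao~\cite{GYY}, who used an encoding of this kind to show that the cone of metrics on $n$ points has at most $C^{n^2}$ faces.

\begin{defn}\label{d:score}
The \emph{score vector} of a face is the sum of the normals of all its tight triples.
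\end{defn}

\begin{lemma}\label{l:expose}
Suppose $\nu_1, \ldots, \nu_k$ are tight normals of $F$ whose span contains every tight normal of $F$. If $d = \sum_i c_i\nu_i$ with all $c_i > 0$, then $F = \{x \in \cC(G) : d \cdot x = 0\}$.
\end{lemma}

\begin{proof}
For $x \in \cC(G)$, each $\nu_i \cdot x$ is nonnegative. So $d \cdot x = 0$ if and only if every $\nu_i \cdot x = 0$, that is, if and only if every tight normal of $F$ is tight at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
The first claim is a case of Lemma~\ref{l:expose}. If the Kunz subgroup is trivial, then the tight triples with first entry $a$ correspond to the elements $c \succ a$, as do those with second entry $a$. Those with third entry $a$ correspond to the elements $b$ with $0 \prec b \prec a$.
\end{proof}

\begin{example}
The ray of $\cC(\ZZ_4)$ through $(1,2,3)$ has Kunz poset $0 \prec 1 \prec 2 \prec 3$ and score vector $(4,1,-2)$. It is the intersection of the cone with $4x_1 + x_2 - 2x_3 = 0$.
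\end{example}

All of our upper bounds come from a weighted count of the vectors $d$ in Lemma~\ref{l:expose}.

\begin{prop}\label{p:weights}
Fix $t > 0$ and weights $u_g, v_g \in (0,1)$ for $g \in G \setminus \{0\}$. For an integer vector $d$, let
\[
\omega(d) = \prod_{g \ne 0} u_g^{\max(d_g,0)} v_g^{\max(-d_g,0)}.
\]
Let $\mathcal F$ be the set of faces for which the tight normals $\nu$ with $\omega(\nu) \ge t/(1+t)$ span all tight normals. Then
\[
\sum_{F \in \mathcal F} t^{\codim F} \le \prod_{g \ne 0} \Big(1 + \frac{u_g}{1-u_g} + \frac{v_g}{1-v_g}\Big).
\]
\end{prop}

\begin{proof}
The right side is the sum of $\omega(d)$ over all integer vectors $d$. Given $F \in \mathcal F$ of codimension $k$, choose linearly independent tight normals $\nu_1, \ldots, \nu_k$ of weight at least $z = t/(1+t)$. The vectors $\sum_i c_i\nu_i$ with $c_i \in \ZZ_{\ge 1}$ are distinct. Since $\omega(d + d') \ge \omega(d)\omega(d')$, their total weight is at least $(z + z^2 + \cdots)^k = t^k$. By Lemma~\ref{l:expose}, no vector arises from two different faces.
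\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
With constant weights $u_g = u$ and $v_g = v$, every normal has weight $u^2v$. Taking $u = \sqrt{2/3}$, $v = 3/4$, and $t = 1$ makes each factor in Proposition~\ref{p:weights} equal to $1 + (2 + \sqrt6) + 3$, which gives the first bound.

For the second, define $u$ and $v$ by $1/(1-u) = (2+\sqrt2)m$ and $1/(1-v) = (1+\sqrt2)m$. Then $u^2v \ge 1 - 2(1-u) - (1-v) = 1 - 1/m$, so we may take $t = m-1$. Rays have codimension $m-2$, so
\[
R(G)(m-1)^{m-2} \le \big((3+2\sqrt2)m\big)^{m-1}.
\]
Hence $R(G) \le e(m-1)(3+2\sqrt2)^{m-1} \le m(3+2\sqrt2)^m$.
\end{proof}

\begin{remark}
The injection in Theorem~\ref{t:KO} thus misses almost all Kunz-balanced posets. By averaging, some partition $G \setminus \{0\} = A \sqcup C$ admits at least $(m-1)(m-2)/16$ sets $\{a,b\} \subseteq A$ with $a + b \in C$. Any collection of these defines a Kunz-balanced poset, with least element $0$ and relations $a, b \prec a+b$. So there are $2^{\Theta(m^2)}$ such posets.
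\end{remark}

\section{The elimination process}
\label{sec:process}

We now construct faces in which every tight triple uses one of a few fixed summands. The resulting equations resemble those of the Lipschitz polytope of a generic metric on $n+1$ points. Gordon and Petrov~\cite{GP} showed that its face numbers are $\binom{n}{k}\binom{n+k}{k}$, and these numbers suggest the function $\varphi$. Our equations are translation invariant, and hence far from generic, so a different construction is needed.

Fix $N \ge 1$ and suppose $m > 5^N$. We may then choose $s_1, \ldots, s_N \in G$ with
\begin{equation}\label{eq:steps}
s_j \notin \{c_1s_1 + \cdots + c_{j-1}s_{j-1} : c_i \in \ZZ,\ |c_i| \le 2\} \qquad \text{for each } j.
\end{equation}
In particular, the $s_j$ are distinct and nonzero. Put $s_0 = 0$ and
\[
T = \{s_1, \ldots, s_N\}, \qquad T_0 = T \cup \{0\}, \qquad X = T_0 + T_0 + T_0, \qquad m' = m - |X|.
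\]
Note that $|X| \le (N+1)^3$.

\begin{defn}\label{d:process}
A \emph{labeling} gives each $g \in G$ a \emph{type} (low, high, or idle) and a list of $N$ \emph{instructions} (each one low, high, or both). Elements of $X$ are treated as idle whatever their labels. A \emph{$j$-edge} is a pair $(a,c)$ with $a$ low, $c$ high, and $c = a + s_j$. For fixed $j$, the $j$-edges are pairwise disjoint.

Initially the low and high elements are \emph{alive}. In round $j = 1, \ldots, N$, each $j$-edge $(a,c)$ with both endpoints alive is \emph{played}: we eliminate its low endpoint, its high endpoint, or both, according to the $j$th instruction of $a$. The \emph{partner} of an eliminated element is the other endpoint of the edge that eliminated it. The elements alive at the end are the \emph{survivors}, and they form a set $Z = Z_\low \sqcup Z_\high$. The \emph{history} consists of the types on $G \setminus X$, the played edges, and the instructions used on those edges.
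\end{defn}

Given $p, q \in (0,\frac12]$, a \emph{$(p,q)$-random} labeling chooses all types and instructions independently. Types have probabilities $(p,p,1-2p)$ and instructions have probabilities $(q,q,1-2q)$, in the orders listed above.

\begin{lemma}\label{l:alive}
For a $(p,q)$-random labeling and $1 \le j \le N$, the expected number of elements alive after round $j$ is at most $4m/j + 3^N|X|$.
\end{lemma}

\begin{proof}
Let $B_j = \{c_1s_1 + \cdots + c_js_j : c_i \in \{-1,0,1\}\}$. By induction, whether $g$ is alive after round $j$ depends only on the types and the first $j$ instructions on $g + B_j$.

First run the process without making $X$ idle. Let $p_j$ be the probability that $g$ is low and alive after round $j$, and let $p_j'$ be the probability that it is high and alive. These do not depend on $g$. By~\eqref{eq:steps}, the sets $g + B_j$ and $g + s_{j+1} + B_j$ are disjoint, so independence gives
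\[
p_{j+1} = p_j - (1-q)p_jp_j' \qquad \text{and} \qquad p'_{j+1} = p'_j - (1-q)p_jp_j'.
\]
Since $p_0 = p_0' = p$, we have $p_j = p_j'$ for all $j$. Also $1/p_{j+1} \ge 1/p_j + 1/2$, so $p_j \le 2/j$. Finally, making $X$ idle affects only the elements of $X + B_N$.
\end{proof}

Fix $\theta \in (0,\frac12]$ and put $w_j = \theta^j$. Given a history, we define a number $y_g$ for each low or high $g$, working backward through the rounds. Survivors receive $y_g = 0$. If a $j$-edge eliminates both its endpoints, then each receives $w_j/2$. If it eliminates $g$ but not the partner $g'$, then $y_g = w_j - y_{g'}$.

\begin{lemma}\label{l:y}
The following hold.
\begin{enumerate}[(a)]
\item
If $g$ is eliminated in round $j$, then $w_j/2 \le y_g \le w_j$. Moreover, $y_g = w_j$ if and only if the partner of $g$ is a survivor.

\item
Every $j$-edge $(a,c)$ has $y_a + y_c \ge w_j$. Equality holds if the edge is played. When $\theta < \frac12$, it holds only in that case.
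\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows by downward induction on $j$, since a partner $g'$ that outlives round $j$ either is a survivor or has $0 < y_{g'} \le w_{j+1} \le w_j/2$. In~(b), played edges give equality by definition. An unplayed $j$-edge has an endpoint $g$ eliminated before round $j$, and then $y_g \ge w_{j-1}/2 = w_j/(2\theta)$.
\end{proof}

\begin{prop}\label{p:face}
Each history determines a face whose tight triples are exactly $(s_j,a,c)$ and $(a,s_j,c)$ for the played $j$-edges $(a,c)$, $1 \le j \le N$. Its codimension is the number of played edges. The history can be recovered from this face and the sets $Z_\low$ and $Z_\high$.
\end{prop}

\begin{proof}
Take $\theta = 1/10$, and for nonzero $g$ define
\[
x_g = \begin{cases}
1 - w_j & \text{if } g = s_j, \\
1.1 + y_g & \text{if $g$ is low,} \\
2.1 - y_g & \text{if $g$ is high,} \\
1.5 & \text{otherwise.}
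\end{cases}
\]
Suppose a triple $(a,b,c)$ has $x_a + x_b \le x_c$. Then $x_c \ge 1.8$, so $c$ is high. In particular $c \notin X$, so $a$ and $b$ do not both lie in $T$. As $x_c \le 2.1$, one summand lies in $T$ and the other is low, say $b = s_j$ and $a$ is low. Now $(a,c)$ is a $j$-edge and $x_a + x_b - x_c = y_a + y_c - w_j$. By Lemma~\ref{l:y}(b), $x$ lies in $\cC(G)$ and has the stated tight triples.

An element eliminated by an edge lies on no other edge played in that round or later. Considering the earliest edge in a supposed dependence shows that the normals of the played edges are linearly independent.

The face determines the played edges, and every low or high element is a survivor or lies on a played edge. This recovers the types. An endpoint of a played edge is eliminated by it exactly when it is not a survivor and lies on no edge played later. This recovers the instructions used.
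\end{proof}

\begin{thm}\label{t:lowerfaces}
For each $t > 0$, we have $\liminf f_G(t)^{1/m} \ge \varphi(t)$ as $m \to \infty$. This remains true if only the faces in Proposition~\ref{p:face} are counted.
\end{thm}

\begin{proof}
Let $\lambda = t + \sqrt{t^2 + t}$, so that $2t/\lambda + t/\lambda^2 = 1$ and $2\lambda + 1 = \varphi(t)$. Take $p = \lambda/\varphi(t)$ and $q = t/\lambda$. An instruction that eliminates $i$ elements then has probability $t\lambda^{-i}$. A history occurs exactly when the labeling has the types and the used instructions that it specifies. So a history with $k$ played edges has probability
\[
t^k \lambda^{|Z|} \varphi(t)^{-m'}.
\]
Fix $N \ge 10$ and put $\varepsilon = 10/N$. For large $m$, Lemma~\ref{l:alive} and Markov's inequality give $|Z| \le \varepsilon m$ with probability at least $1/2$. By Proposition~\ref{p:face} and~\eqref{eq:subsets}, each face arises from at most $(e/\varepsilon)^{2\varepsilon m}$ such histories. Summing over the faces $F$ so obtained gives
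\[
\tfrac12 \le (e/\varepsilon)^{2\varepsilon m} (1+\lambda)^{\varepsilon m} \varphi(t)^{-m'} \sum_F t^{\codim F}.
\]
Take $m$th roots, let $m \to \infty$, and then let $N \to \infty$.
\end{proof}

\begin{cor}\label{c:semigroups}
The number of distinct Kunz posets of numerical semigroups of multiplicity $m$ is at least $(3+2\sqrt2)^{m-o(m)}$ and at most $(6+\sqrt6)^{m-1}$.
\end{cor}

\begin{proof}
The tuples $(a_1, \ldots, a_{m-1})$ of these semigroups are the integer points of $\cC(\ZZ_m)$ with $a_i \equiv i \bmod m$ and $a_i > m$. The Kunz poset of such a semigroup is that of the face containing its tuple in its relative interior \cite[Section~4]{KO}. It therefore suffices to find such a point for each face in Proposition~\ref{p:face}.

Start with $z = (1, \ldots, m-1)$ and go backward through the played edges. At a $j$-edge $(a,c)$, reset the coordinate of one endpoint eliminated by that edge so that $z_a + z_{s_j} = z_c$. This preserves the congruences $z_i \equiv i$ and the equations already arranged. Let $x$ be the rational point from the proof of Proposition~\ref{p:face}. For large $K$ with $Kx \in m\ZZ^{m-1}$, the point $z + Kx$ has the required properties.
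\end{proof}

\section{Rays of the group cone}
\label{sec:rays}

To obtain rays, we move to the boundary value $\theta = \frac12$ and let the survivors form tight triples among themselves. Throughout this section $p = q = \theta = \frac12$, so the type ``idle'' and the instruction ``both'' are not used in labels. In addition to~\eqref{eq:steps}, we require
\begin{equation}\label{eq:steps2}
2s_{j+1} - s_j \notin T_0 \qquad \text{for } 0 \le j < N.
\end{equation}
If $s_1, \ldots, s_N$ are chosen uniformly and independently, then~\eqref{eq:steps} fails with probability at most $N5^N/m$. Conditioning on all but $s_{j+1}$ shows that each equation $2s_{j+1} - s_j = s_i$ has probability at most $1/|2G|$. So both conditions can be met when $|2G|$ is large in terms of $N$, which we now assume.

Given a history, define $x$ on $Y = T \cup (G \setminus X)$ by
\[
x_{s_j} = 1 - w_j, \qquad x_a = 1 + y_a \ \text{ for low } a, \qquad x_c = 2 - y_c \ \text{ for high } c.
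\]
These values lie in $[\frac12,1)$, $[1,\frac32]$, and $[\frac32,2]$, respectively. Since $|Y| > m/2$, every element of $G$ is a sum of elements of $Y$.

\begin{lemma}\label{l:extend}
The formula
\[
x_g = \min\{x_{g_1} + \cdots + x_{g_k} : g = g_1 + \cdots + g_k,\ g_i \in Y\}, \qquad g \ne 0,
\]
extends $x$ to a point of $\cC(G)$.
\end{lemma}

\begin{proof}
The right side is subadditive in $g$, so we need only check that it agrees with $x$ on $Y$. Suppose that $g = g_1 + \cdots + g_k \in Y$ and $\sum_i x_{g_i} < x_g$. Then $k \ge 2$ and $1 < x_g \le 2$, so $g \notin X$. Since every term is at least $\frac12$, we have $k \le 3$, and so not all $g_i$ lie in $T$. The only remaining way to have $\sum_i x_{g_i} < 2$ is that $k = 2$ and the summands are some $s_j$ and a low element $a$. Then $x_g > \frac32$, so $g$ is high. The $j$-edge $(a,g)$ now violates Lemma~\ref{l:y}(b).
\end{proof}

\begin{defn}\label{d:rich}
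A labeling is \emph{rich} if the following hold.
\begin{enumerate}[(i)]
\item
For every $P \subseteq G$ with $1 \le |P| \le 5(N+1)$ and every assignment of labels to $P$, there are more than $2(N+1)$ elements $b$ such that $P + b$ avoids $X$ and carries the translated labels.

\item
Every element of $G$ is a sum of two low elements of $G \setminus X$ all of whose instructions are ``high.''
\end{enumerate}
\end{defn}

For fixed $N$, a random labeling is rich with probability tending to $1$ as $m \to \infty$. Indeed, each $P$ has at least $m/|P|^2 - |X|$ pairwise disjoint translates avoiding $X$. For each $c \in G$, there are at least $m/2 - |X|$ pairwise disjoint sets $\{a, c-a\}$ avoiding $X$. So each individual requirement fails with probability exponentially small in $m$, and there are only polynomially many requirements.

\begin{prop}\label{p:rigid}
If the labeling is rich, then $x$ spans a ray of $\cC(G)$.
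\end{prop}

\begin{proof}
We first explain how~(i) is used. Let $A, C \subseteq G$ be disjoint with $|A| + |C| \le 5$, and prescribe an instruction for each pair $(a,c) \in A \times C$ with $c - a \in T$. Label $P = A \cup C \cup (C - T)$ so that $A$ is low, $C$ is high, and these pairs carry the prescribed instructions. Let the $j$th instruction of $a \in A$ be ``high'' when $a + s_j \notin C$. For $c \in C$, let the $j$th instruction of $c - s_j$ be ``low'' when $c - s_j \notin A$. These demands are compatible. For each $b$ supplied by~(i), an element of $(A \cup C) + b$ can then be eliminated only by an edge from $A + b$ to $C + b$. We say that $b$ \emph{places} $(A,C)$. In particular, if $C - A$ avoids $T_0$, then $A + b \subseteq Z_\low$ and $C + b \subseteq Z_\high$.

Now let $\xi$ be orthogonal to every normal tight at $x$. We must show that $\xi$ is a multiple of $x$.

\emph{Step 1: the survivors.}
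Every triple in $Z_\low \times Z_\low \times Z_\high$ is tight at $x$. Choose $a, a' \in Z_\low$ maximizing $\Delta = \xi_a - \xi_{a'}$, and put $g = a - a'$. Since $a, a' \notin T_0$, we may place $(\{0,g\},\{a\})$ among the survivors by some $b$. Having more than $2(N+1)$ choices, we may also require $b - g,\, b + 2g \notin T_0$. Then
\[
\xi_a + \xi_b = \xi_{a+b} = \xi_{a'} + \xi_{b+g},
\]
so $\xi_{b+g} - \xi_b = \Delta$. None of $b - g$, $b$, $b+g$, $b+2g$ lies in $T_0$, so we may next place $(\{0,g,2g\},\{b+g,b+2g\})$ among the survivors by some $b'$. This gives
\[
\xi_{b+g} + \xi_{b'} = \xi_b + \xi_{b'+g} \qquad \text{and} \qquad \xi_{b+g} + \xi_{b'+g} = \xi_b + \xi_{b'+2g}.
\]
Hence $\xi_{b'+2g} - \xi_{b'} = 2\Delta$, and maximality forces $\Delta = 0$. After subtracting a multiple of $x$, we may assume that $\xi$ vanishes on $Z_\low$. By~(ii), it also vanishes on $Z_\high$.

\emph{Step 2: the set $T$.}
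Consider $(\{0,s_1\},\{2s_1\})$. By~\eqref{eq:steps2}, its only edge is $(s_1,2s_1)$. Place it by some $b$, with the instruction ``low'' on this edge. Then $b$ and $b + 2s_1$ survive, and $x$ takes the values $1, \frac32, 2$ at $b$, $b+s_1$, $b+2s_1$. Since $x_{s_1} = \frac12$, we obtain $2\xi_{s_1} = \xi_{b+2s_1} - \xi_b = 0$.

For $1 \le j < N$, consider $(\{0, s_{j+1} - s_j\},\{s_{j+1}, 2s_{j+1} - s_j\})$, and write its translate by $b$ as
\[
a_0 = b, \qquad c_1 = b + s_{j+1}, \qquad a_1 = b + s_{j+1} - s_j, \qquad c_0 = b + 2s_{j+1} - s_j.
\]
By~\eqref{eq:steps2}, the only edges among these are the $j$-edge $(a_1,c_1)$ and the $(j+1)$-edges $(a_0,c_1)$ and $(a_1,c_0)$. Place them with the instructions low, high, and low, respectively. Then $a_1$ is eliminated in round $j$ and $c_1$ in round $j+1$, while $a_0$ and $c_0$ survive. So $y_{c_1} = w_{j+1}$ and $y_{a_1} = w_j - w_{j+1} = w_{j+1}$, and all three edges give tight triples. Therefore
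\[
\xi_{s_j} = \xi_{c_1} - \xi_{a_1} = (\xi_{a_0} + \xi_{s_{j+1}}) - (\xi_{c_0} - \xi_{s_{j+1}}) = 2\xi_{s_{j+1}},
\]
and $\xi$ vanishes on $T$.

\emph{Step 3: the remaining coordinates.}
Played edges give tight triples, so going backward through the rounds shows that $\xi$ vanishes on $Y$. For any other $g \ne 0$, take an expression $g = g_1 + \cdots + g_k$ attaining the minimum in Lemma~\ref{l:extend}. By minimality, each partial sum $h_i = g_1 + \cdots + g_i$ is nonzero and satisfies $x_{h_i} = x_{g_1} + \cdots + x_{g_i}$. The triples $(h_i, g_{i+1}, h_{i+1})$ are thus tight, and $\xi_g = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
The first claim is Theorem~\ref{t:lowerfaces}. For the second, fix an integer $J \ge 18$ and put $N = J^2$ and $\varepsilon = 18/J$. Let $D$ consist of the survivors and the eliminated elements whose partner is a survivor. At most $J|Z|$ elements of $D$ are eliminated in the first $J$ rounds, and the rest are alive after round $J$. By Lemma~\ref{l:alive}, the expectation of $|D|$ is at most $9m/J$ for large $m$. So with probability at least $1/3$, the labeling is rich and $|D| \le \varepsilon m$.

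A history has $m' - |Z|$ played edges, and so has probability $4^{-m'}2^{|Z|}$. Hence at least $\frac13 4^{m'}2^{-\varepsilon m}$ histories have $|D| \le \varepsilon m$ and produce a point $x$ spanning a ray. Distinct points span distinct rays, because $x_{s_1} = \frac12$.

We claim that the history is determined by $x$ together with the low and high parts of $D$. For $g \notin D \cup X$, Lemma~\ref{l:y}(a) gives $y_g < \frac12$, so the sign of $x_g - \frac32$ reveals the type of $g$. All types, and hence all $y_g$, are now known. The survivors are the elements with $y_g = 0$. Any other $g \notin X$ is eliminated in the round $j$ for which $y_g = w_j$ (if $g \in D$) or $w_j/2 \le y_g < w_j$ (if $g \notin D$). The types and elimination rounds determine the history, which proves the claim. By~\eqref{eq:subsets},
\[
R(G) \ge \tfrac13\, 4^{m'}\, 2^{-\varepsilon m} (e/\varepsilon)^{-2\varepsilon m}.
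\]
Take $m$th roots, pass to the limit along the sequence of groups, and let $J \to \infty$.
\end{proof}

Condition~\eqref{eq:steps2} cannot hold in $\ZZ_2^r$, so the following is left open.

\begin{prob}
Is $R(G) \ge 4^{m-o(m)}$ when $|2G|$ is bounded?
\end{prob}

\section{Groups of large rank}
\label{sec:rank}

The faces in Proposition~\ref{p:face} are cut out by triples that all meet one small set. We show that in a group of large rank, every face has this property.

The configurations in the next lemma are the border tricolored sum-free sets of~\cite{capsets}, with real weights. The bound is a variant of the cap set bounds of~\cite{capsets,CLP,EG}, and the proof adapts Petrov's leading term argument in the group ring~\cite{petrov}. We include it because we need a bound depending only on the rank. Call two triples \emph{disjoint} if no element of $G$ occurs in both.

\begin{lemma}\label{l:capset}
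Let $G$ have rank $r$, put $\eta = e^{-r/18}$, and fix $x \in \cC(G)$. Let $(a_i,b_i,c_i)$, $1 \le i \le \ell$, be pairwise disjoint triples tight at $x$. If $(a_i,b_j,c_k)$ is a tight triple only when $i = j = k$, then $\ell \le 3\eta m$.
\end{lemma}

\begin{proof}
For some prime $p$, there is a subgroup $V \cong \ZZ_p^r$ of $G$, say with basis $g_1, \ldots, g_r$. In the group ring $\FF_p[G]$, the elements $\tau_i = [g_i] - 1$ satisfy $\tau_i^p = 0$. The products $[h]\tau_1^{\alpha_1} \cdots \tau_r^{\alpha_r}$ form a basis, where $h$ runs over coset representatives of $V$ and $0 \le \alpha_i < p$. Let $U$ be spanned by those with $\sum \alpha_i \ge (p-1)r/3$, and let $W$ be spanned by those with $\sum \alpha_i \ge 2(p-1)r/3$. Since $[v]$ is a polynomial in the $\tau_i$ for each $v \in V$, we have $U \cdot U \subseteq W$. Hoeffding's inequality with $\delta = 1/6$ gives $\codim U \le \eta m$ and $\dim W \le \eta m$.

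Order the $a_i$ lexicographically by $(x_{a_i}, i)$, and order the $b_i$ and the $c_i$ in the same way. The \emph{leader} of a nonzero linear combination of one of these families is the largest element in its support. By Gaussian elimination, a $d$-dimensional space of such combinations has exactly $d$ leaders. The elements of $U$ supported on the $a_i$ form a space of dimension at least $\ell - \eta m$, and likewise for the $b_i$. So for at least $\ell - 2\eta m$ indices $i$, there are $f, f' \in U$, supported on these two families, with leaders $a_i$ and $b_i$.

Fix such an $i$. Suppose $a_j + b_k = c_l$, where $a_j \le a_i$, $b_k \le b_i$, and $c_l \ge c_i$ in these orders. Then
\[
x_{c_l} \le x_{a_j} + x_{b_k} \le x_{a_i} + x_{b_i} = x_{c_i} \le x_{c_l}.
\]
Equality holds throughout, so $j = k = l$. Now $x_{a_l} = x_{a_i}$ gives $l \le i$, and $x_{c_l} = x_{c_i}$ gives $l \ge i$. It follows that the projection of $ff' \in W$ to the coordinates $c_1, \ldots, c_\ell$ has leader $c_i$. Hence $\ell - 2\eta m \le \dim W \le \eta m$.
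\end{proof}

\begin{thm}\label{t:structure}
Let $G$ have rank $r$. For each face $F$ of $\cC(G)$, there is a set $E \subseteq G$ with $|E| \le 116\,e^{-r/54}m$ such that the normals of the tight triples meeting $E$ span all tight normals of $F$.
\end{thm}

\begin{proof}
Put $\eta = e^{-r/18}$ and $d = \lceil 1/\eta \rceil \le 2/\eta$. For $i = 1, 2, 3$, call a tight triple \emph{$i$-light} if its $i$th entry is the $i$th entry of at most $d$ tight triples.

We first cover the light triples. Let $M = \{(a_j,b_j,c_j)\}$ be a maximal pairwise disjoint family of $i$-light triples. At most $d|M|$ tight triples have the form $(a_j,b_k,c_l)$. Since two entries of a triple determine the third, the indices $j,k,l$ are either all equal or all distinct. Keep each index independently with probability $q = (2d)^{-1/2}$. Then discard one index from each tight triple whose three distinct indices were all kept. The expected number of indices left is at least $q|M| - q^3d|M| = q|M|/2$. Lemma~\ref{l:capset}, applied to a point in the relative interior of $F$, gives
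\[
|M| \le 6\eta m\sqrt{2d} \le 12\eta^{1/2}m.
\]
Let $E_1$ be the set of all entries of the three families $M$. Then $|E_1| \le 108\eta^{1/2}m$, and by maximality every light triple meets $E_1$.

Call $g$ \emph{heavy} if it occupies the same position in more than $d$ tight triples. A tight triple that misses $E_1$ has only heavy entries. If $g$ is heavy, then after omitting $(g,g,2g)$ we have at least $d$ tight triples containing $g$ exactly once, in a fixed position. Any other element occurs in at most two of them. So we can greedily select at least $d/3$ of them that pairwise share only $g$.

Form a random set $Q \subseteq G \setminus \{0\}$ by including each element independently with probability $\eta^{1/3}$. Call a heavy $g$ \emph{missed} if none of its selected triples has both other entries in $Q$. This has probability at most
\[
\exp(-\eta^{2/3}d/3) \le 3/(\eta^{2/3}d) \le 3\eta^{1/3}.
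\]
So for some choice of $Q$, the union $E_2$ of $Q$ and the missed elements has size at most $4\eta^{1/3}m$.

Let $L$ be the span of the normals of the tight triples meeting $E_1 \cup E_2$. For each heavy $g \notin E_2$, one of these normals equals $\pm e_g$ plus a vector supported on $E_2$. Thus $e_g \in L + \RR^{E_2}$ for every heavy $g$, and so every tight normal lies in $L + \RR^{E_2}$. The span of all tight normals is therefore generated by $L$ and at most $|E_2|$ further tight normals. Adding one entry of each corresponding triple to $E_1 \cup E_2$ gives a set $E$ with $|E| \le (108\eta^{1/2} + 8\eta^{1/3})m \le 116\eta^{1/3}m$.
\end{proof}

In bounded rank, strict convexity produces many disjoint tight triples, as in the quadratic construction of \cite[Section~3]{capsets}. This yields the converse in Theorem~\ref{t:main}(d).

\begin{prop}\label{p:boundedrank}
For each $r \ge 1$, there are $t > 0$ and $\gamma > \varphi(t)$ such that $f_G(t) \ge \gamma^m$ for every sufficiently large $G$ of rank at most $r$.
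\end{prop}

\begin{proof}
Put $\ell = 4^{r+6}$. A \emph{pairing} is a set of $\ell$ disjoint $2$-element subsets of $\{0, \ldots, L-1\}$ whose union is a Sidon set, meaning that a sum of two of its elements determines the summands up to order. Only $O(L^{2\ell-1})$ sequences of length $2\ell$ have a repeated entry or fail to be Sidon. We may therefore fix $L$ so that there are at least $L^{2\ell}/(2^{\ell+1}\ell!) \ge (L^2/(4\ell))^\ell$ pairings.

Write $G = \ZZ_{n_1} \times \cdots \times \ZZ_{n_r}$ with $n_1 \ge m^{1/r}$. Put $K = \lfloor n_1/(8L) \rfloor$ and
\[
I = \{v \in \ZZ^r : K \le v_1 < 2K, \ 0 \le v_i < n_i/2 \text{ for } i \ge 2\},
\]
so that $|I| \ge m/(2^{r+3}L)$ for large $m$. For $v \in I$ and $0 \le \alpha < L$, let
\[
a(v,\alpha) = (2Lv_1 + \alpha, v_2, \ldots, v_r) \in G.
\]
These elements are distinct and have first coordinate in $[2LK,4LK)$. A sum $a(v,\alpha) + a(v',\alpha')$ involves no reduction modulo any $n_i$. It has first coordinate in $[4LK,8LK)$, and it determines both $v + v'$ and $\alpha + \alpha'$.

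Choose a pairing for each $v \in I$, and fix $\delta > 0$ with $\delta\|v\|^2 < \frac14$ on $I$, using the Euclidean norm. For each pair $\{\alpha,\alpha'\}$ chosen at $v$, let $x$ equal $1 + \delta\|v\|^2$ at $a(v,\alpha)$ and $a(v,\alpha')$, and $2 + 2\delta\|v\|^2$ at their sum. Let all other coordinates equal $\frac32$.

Suppose a triple has $x_a + x_b \le x_c$. Then $c$ is one of the chosen sums, say at $v$. Since $x_c < \frac52$, both $a$ and $b$ are chosen summands, say at $v'$ and $v''$. Now $v' + v'' = 2v$ and $\|v'\|^2 + \|v''\|^2 \le 2\|v\|^2$, which forces $v' = v'' = v$. By the Sidon property, $\{a,b\}$ is a chosen pair. So $x \in \cC(G)$, and its tight triples are exactly those of the chosen pairs. Distinct choices thus give distinct faces of codimension $\ell|I|$. For $t = 4e\ell/L^2$, we obtain
\[
f_G(t) \ge \Big(\frac{tL^2}{4\ell}\Big)^{\ell|I|} \ge \exp\Big(\frac{\ell m}{2^{r+3}L}\Big).
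\]
On the other hand, $\log\varphi(t) = 2\operatorname{arsinh}\sqrt t \le 4\sqrt{e\ell}/L < \ell/(2^{r+3}L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
If the rank does not tend to infinity, apply Proposition~\ref{p:boundedrank} to a subsequence of bounded rank.

Suppose the rank $r$ tends to infinity, so that $\varepsilon = 116e^{-r/54} \to 0$. Fix $t > 0$ and put $z = t/(1+t)$. Choose $\beta$ with $z^{1/3} < \beta < 1$, and let $u = \sqrt{z/\beta}$, so $u < \beta$. Given $E \subseteq G$, apply Proposition~\ref{p:weights} with $u_g = v_g = \beta$ on $E$ and $u_g = v_g = u$ elsewhere. The normal of any triple meeting $E$ has weight at least $u^2\beta = z$. Summing over all $E$ with $|E| \le \varepsilon m$ and using Theorem~\ref{t:structure}, we find
\[
f_G(t) \le \Big(\frac e\varepsilon\Big)^{\varepsilon m} \Big(\frac{1+\beta}{1-\beta}\Big)^{\varepsilon m} \Big(\frac{1+u}{1-u}\Big)^{m}.
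\]
Hence $\limsup f_G(t)^{1/m} \le (1+u)/(1-u)$. As $\beta \to 1$, the right side tends to $(1+\sqrt z)/(1-\sqrt z) = \varphi(t)$. Together with Theorem~\ref{t:lowerfaces}, this gives the limit, and $t = 1$ gives the number of faces.

The derivative of $\log\varphi(t)$ at $t = 1$ is $1/\sqrt2$. So for each $\alpha > 1/\sqrt2$, there is $t > 1$ with $t^{-\alpha}\varphi(t) < \varphi(1)$. At most $t^{-\alpha m}f_G(t)$ faces have codimension at least $\alpha m$, and this is an exponentially small fraction of all faces. The same argument with $t < 1$ handles codimension at most $\alpha m$ for $\alpha < 1/\sqrt2$.

Finally, $R(G)t^{m-2} \le f_G(t)$ gives $\limsup R(G)^{1/m} \le \varphi(t)/t$, which tends to $4$ as $t \to \infty$. Part~(c) supplies the matching lower bound when $|2G| \to \infty$.
\end{proof}

Proposition~\ref{p:boundedrank} separates cyclic groups from groups of large rank at a small value of $t$, but it gives no information at $t = 1$.

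\begin{prob}
Do $f_{\ZZ_m}(1)^{1/m}$ and $R(\ZZ_m)^{1/m}$ converge? If so, are the limits $3 + 2\sqrt2$ and~$4$?
\end{prob}

\end{document}
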